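\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Contact spheres with positive entropy: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Meiwes showed that $S^3\times S^2$ and the spheres of odd dimension
at least $7$ carry contact structures all of whose Reeb flows have positive
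topological entropy, and C\^ot\'e later treated $S^5$. We give a short proof
that covers all these cases at once. It replaces the algebra of wrapped Floer
homology by one cobordism of Floer half-strips, which bounds the number of Reeb
chords from below by a number of homotopy classes of paths in a closed
Lagrangian submanifold.
\end{abstract}

\maketitle

\section{Introduction}

A contact structure determines a family of Reeb flows, one for each contact
form. It has \emph{positive entropy} if every member of this family has
positive topological entropy. Alves and Meiwes \cite{AM} discovered that this
can happen on manifolds as simple as spheres. Their examples bound Liouville
domains obtained by attaching handles to the disk cotangent bundle of a manifold
$Q$ with large fundamental group. The handles kill the fundamental group, and
the proof shows that the wrapped Floer homology algebra still remembers it.

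We show that it is unnecessary to compute wrapped Floer homology or to follow
it through the handle attachments. The zero section $Q$ survives the
attachments, and a Floer half-strip with one side on $Q$ still determines a
homotopy class of paths in $Q$. This is enough to count Reeb chords directly.

\subsection{Basic notions}

Our contact manifolds $(\Sigma^{2n-1},\xi)$ are closed and co-oriented. We
write $X_\alpha$ for the Reeb vector field of a contact form $\alpha$ and
$\phi_\alpha$ for its flow. A \emph{Reeb chord of length $T$} from a Legendrian
$\Lambda_0$ to a Legendrian $\Lambda_1$ is a trajectory
$[0,T]\to\Sigma$ of $X_\alpha$ that starts on $\Lambda_0$ and ends on
$\Lambda_1$. It is \emph{transverse} if the tangent spaces of
$\phi^T_\alpha(\Lambda_0)$ and $\Lambda_1$ at its endpoint meet only in $0$.
All we need to know about topological entropy is Yomdin's theorem \cite{Yo}:
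for every compact submanifold $\Lambda\subset\Sigma$ and every Riemannian
metric,
\begin{equation}\label{eq:yomdin}
\htop(\phi_\alpha)\ \geq\ \limsup_{t\to\infty}\frac1t
\log\Vol\bigl(\phi^t_\alpha(\Lambda)\bigr).
\end{equation}

A \emph{Liouville domain} is a compact manifold $M$ with a $1$-form $\lambda$
such that $\omega=d\lambda$ is symplectic and the Liouville vector field, the
$\omega$-dual of $\lambda$, points outwards along $\partial M$. Then
$\alpha_M=\lambda|_{\partial M}$ is a contact form, and contact structures of
the form $\xi_M=\ker\alpha_M$ are called \emph{exactly fillable}. Each contact
form for $\xi_M$ is $\alpha=f_\alpha\alpha_M$ for a positive function
$f_\alpha$. The basic example is the unit disk bundle $(D^*Q,p\,dq)$ of a
closed Riemannian manifold, with boundary $S^*Q$. We say that $M$
\emph{contains} $D^*Q$ if $D^*Q$ is embedded in $M$ with codimension $0$ and
$\lambda$ restricts to $p\,dq$. The two boundaries may overlap.

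\subsection{Main results}

\begin{thm}\label{thm:main}
Let $n\geq3$.
\begin{itemize}
\item[A)] The sphere $S^{2n-1}$, with its standard smooth structure, carries an
exactly fillable contact structure with positive entropy.
\item[B)] Every $(2n-1)$-manifold that admits an exactly fillable contact
structure admits one with positive entropy. In particular, $S^3\times S^2$ does.
\end{itemize}
\end{thm}

This contains Theorems 1.1 and 1.2 of \cite{AM}, which cover $n\geq 4$ and the
$5$-manifolds $V\#(S^3\times S^2)$ with $V$ exactly fillable. The case of $S^5$
is due to C\^ot\'e \cite{Co}. What is new here is the proof.

Let us recall the earlier work. Macarini and Schlenk \cite{MS}, building on
\cite{FS}, proved that $S^*Q$ has positive entropy for many manifolds $Q$, and
Alves found many examples in dimension three; see for instance \cite{Al}. The
proof in \cite{AM} uses the product and module structures on wrapped Floer
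homology, filtered Viterbo transfer maps, invariance under subcritical surgery,
and computations for cotangent bundles and plumbings. The result closest to our
approach is \cite[Proposition 4.1]{Co}. It deduces exponential growth of the
wrapped Floer algebra from a closed exact Lagrangian, a large enough part of
which lies in the smooth locus of the skeleton. Its proof uses the
functoriality of wrapped Fukaya categories \cite{GPS}, and positive entropy then
follows from \cite[Theorem 1.7]{AM}.

We use none of these results. Apart from elementary differential topology, our
inputs are Yomdin's theorem, the basic analysis of Floer's equation for exact
Lagrangians, and the handle attachment theorem of Eliashberg and Weinstein. We
apply the last of these also in the critical index, where it takes the place of
the homology spheres and plumbings of \cite{AM}.

\subsection{Paths in a Lagrangian and Reeb chords}

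For a path $\gamma:[0,1]\to Q$ let
\[
K(\gamma)=\{(\gamma(t),p)\in S^*Q \mid t\in[0,1],\
\langle p,\dot\gamma(t)\rangle\geq0\}.
\]
This compact set consists of a closed hemisphere over each point where $\gamma$
moves, and of the whole fibre over each point where $\dot\gamma=0$. Theorem
\ref{thm:main} follows from the next criterion.

\begin{thm}\label{thm:criterion}
Let $a,b:[0,1]\to Q$ be loops based at $q_0$ and constant near $0$ and $1$,
whose classes freely generate a subsemigroup of $\pi_1(Q,q_0)$. Let $M$ be a
Liouville domain that contains $D^*Q$, and assume that
$K(a)\cup K(b)\subset\partial M$. Then there is $c>0$ such that every contact
form $\alpha$ on $(\partial M,\xi_M)$ satisfies
\[
\htop(\phi_\alpha)\geq \frac{c}{\max f_\alpha}.
\]
\end{thm}

To prove it we take a Hamiltonian $H$ whose chords are the Reeb chords of length
at most $T$. For each word in $a$ and $b$ of length at most a fixed multiple of
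$T$ we construct a Hamiltonian $G\leq H$ that has this word as a chord inside
$Q$. Continuation from $G$ to $H$ turns the word into a linear combination of
Reeb chords, and a count of half-strips with one side on $Q$ recovers the word
from this combination. Hence there are at least as many Reeb chords as words.
Theorem \ref{thm:main} then follows because hemispheres are easy to avoid: any
attaching sphere can be pushed off $K(a)\cup K(b)$.

Several of these ideas come from earlier work. The plan of attaching handles to
$D^*Q$ is that of \cite{AM}. Half-strips with one side on a closed exact
Lagrangian are those of Abouzaid \cite{Ab}, and isolating a stationary
half-strip by its energy goes back to Abbondandolo and Schwarz \cite{AS}.
Comparison with model Hamiltonians is the method of \cite{BPS,FS,MS}, and
lengths defined by the support function of a starshaped domain appear for
instance in \cite{BC}. The passage from chords to volume growth follows
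\cite{Pa,MS,Al}.

Section \ref{sec:chords} contains the chord count, and Section
\ref{sec:entropy} deduces Theorem \ref{thm:criterion} from it. Section
\ref{sec:handles} collects what we need about handles, and Section
\ref{sec:construction} proves Theorem \ref{thm:main}.

\section{Floer half-strips and the number of Reeb chords}\label{sec:chords}

\subsection{Free points and slow paths}

Let $M$ be a Liouville domain containing $D^*Q$, and let $\alpha$ be a contact
form on $(\Sigma,\xi_M)$, where $\Sigma=\partial M$. Let $(\hM,\lambda)$ be the
completion of $M$. The Liouville flow extends the inclusion of $D^*Q$ to an open
embedding $T^*Q\subset\hM$, on which $\lambda=p\,dq$. This embedding need not be
proper.

The Liouville trajectories through $\Sigma$ fill an open subset of $\hM$, which
we identify with $((0,\infty)\times\Sigma,r\alpha)$. From now on we regard
$\Sigma$ as the hypersurface $\{r=1\}$. Extending $r$ by zero gives a continuous
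proper function $r:\hM\to[0,\infty)$. On $T^*Q$ it is positively homogeneous of
degree one in $p$; in particular it vanishes on $Q$.

\begin{defn}
A point $q\in Q$ is \emph{free} if $r(q,p)>0$ for all $p\neq0$. A path
$\gamma:[0,1]\to Q$ is \emph{$T$-slow} if
\begin{equation}\label{eq:slow}
\langle p,\dot\gamma(t)\rangle<T\,r(\gamma(t),p)
\qquad\text{for all $t$ and all } p\in T^*_{\gamma(t)}Q\setminus\{0\}.
\end{equation}
\end{defn}

If $M=D^*Q$ and $\alpha=\alpha_M$, then $r=|p|$ and \eqref{eq:slow} says that
the speed of $\gamma$ is less than $T$. For a free point $q$ the fibre
$L_q=T_q^*Q$ is properly embedded in $\hM$, and
$L_q\setminus\{0\}=(0,\infty)\times\Lambda_q$ for a Legendrian sphere
$\Lambda_q\subset\Sigma$. The aim of this section is the following estimate.

\begin{prop}\label{prop:count}
Let $q_0\neq q_1$ be free points such that all Reeb chords from $\Lambda_{q_0}$
to $\Lambda_{q_1}$ are transverse, and let $T>0$. If there are $m$ pairwise
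non-homotopic $T$-slow paths from $q_0$ to $q_1$, then at least $m$ of these
chords have length $\leq T$.
\end{prop}

For the rest of the section we fix $q_0,q_1$ and write $L_i=L_{q_i}$. We have
$L_0\cap L_1=\emptyset$ and $L_i\cap Q=\{q_i\}$, and $\lambda$ vanishes on
$L_0$, $L_1$ and $Q$.

\subsection{Floer's equation}

For a Hamiltonian $F=(F_t)_{t\in[0,1]}$ on $\hM$ we define $X_F$ by
$\omega(X_F,\cdot)=-dF$. A \emph{chord} of $F$ is a trajectory
$x:[0,1]\to\hM$ of $X_F$ from $L_0$ to $L_1$, and $F$ is \emph{non-degenerate}
if the image of $L_0$ under its time-one map is transverse to $L_1$. The action
of a path is
\[
\A_F(x)=\int_0^1x^*\lambda-\int_0^1F_t(x(t))\,dt .
\]
Fix an almost complex structure $J_0$ such that $\omega(\cdot,J_0\cdot)$ is a
metric, $dr\circ J_0=-\lambda$ on $\{r\geq1\}$, and $J_0T_qQ=T^*_qQ$ for all
$q\in Q$.

We work on the \emph{strip} $\R\times[0,1]$ and the \emph{half-strip}
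$[0,\infty)\times[0,1]$. \emph{Floer data} consist of functions $F_{s,t}$ and
compatible almost complex structures $J_{s,t}$, independent of $s$ for large
$|s|$, such that:
\begin{itemize}
\item $\partial_sF\leq0$, and $F_{s,t}=\sigma(s,t)\,r$ on $\{r\geq1\}$ for some
function $\sigma$;
\item $F_{s,t}$ is constant on $Q$, and vanishes identically for $t$ near $0$
and $1$;
\item $J_{s,t}=J_0$ on $\{r\geq1\}$, and on all of $\hM$ for $(s,t)$ near the
corners of the half-strip;
\item the Hamiltonian at each end is non-degenerate, with all its chords in
$\{r<1\}$.
\end{itemize}
A \emph{solution} is a map $u$ of finite energy
$E(u)=\int|\partial_su|^2\,ds\,dt$ with
\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}(\partial_tu-X_{F_{s,t}})=0,\qquad
u(s,0)\in L_0,\quad u(s,1)\in L_1,
\end{equation}
which on the half-strip also satisfies $u(0,t)\in Q$. It is \emph{stationary}
if $\partial_su\equiv0$. For the half-strip, $u(0,\cdot)$ is a path in $Q$ from
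$q_0$ to $q_1$, whose homotopy class we call the \emph{class} of $u$. Near the
corners \eqref{eq:floer} is the Cauchy--Riemann equation with transverse
Lagrangian boundary conditions, and we treat the corners as strip-like ends with
limits $q_0$ and $q_1$. The half-strip is then a disk with three boundary
punctures.

Let $u_+$ be the limit chord of $u$ at $+\infty$. Let $u_-$ be the limit chord
at $-\infty$ or, for the half-strip, the path $u(0,\cdot)$. If $F_\pm$ are the
corresponding Hamiltonians, Stokes' theorem gives
\begin{equation}\label{eq:energy}
E(u)=\A_{F_+}(u_+)-\A_{F_-}(u_-)+\int(\partial_sF)(u)\,ds\,dt
\ \leq\ \A_{F_+}(u_+)-\A_{F_-}(u_-).
\end{equation}
Where $r\circ u>1$ we have
$\Delta(r\circ u)=|\partial_su|^2-(\partial_s\sigma)\,r\circ u\geq0$, and
$\partial_t(r\circ u)=-\lambda(\partial_su)=0$ for $t=0,1$. By the maximum
principle all solutions stay in the compact set $\{r\leq1\}$. Exactness excludes
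sphere and disk bubbles. Nothing breaks off at a corner either, since a
holomorphic strip between $L_i$ and $Q$ has both limits at $q_i$ and hence zero
area. The standard theorems on Floer's equation (see \cite[Sections 8 and 9]{Se}
and \cite{FHS}, and \cite{Ab} for half-strips) therefore take the following
form.
\begin{itemize}
\item[(F1)] \emph{Compactness.} A sequence of solutions of bounded energy, for
Floer data in a compact family, subconverges to a solution together with finite
chains of non-stationary strips for the data at its ends. If a neck is being
stretched, the limit consists of one solution for each side of the neck,
together with such chains. The Fredholm indices add up, the energy does not
increase, and the class is preserved.
\item[(F2)] \emph{Transversality.} If no solution is stationary, all solutions
are regular for generic $J$. The same holds in one-parameter families, relative
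to the parameters where regularity already holds. For $s$-independent $F$ and
generic $s$-independent $J$, all non-stationary strips are regular, and so have
index $\geq1$.
\item[(F3)] \emph{Gluing.} When a neck is stretched, each pair of regular
solutions of index $0$ for the two sides, with the same limit chord at the neck,
is the limit of exactly one end of the parametrised moduli space.
\end{itemize}

\subsection{A Hamiltonian adapted to a path}

Fix a smooth non-decreasing function $\theta:[0,1]\to[0,1]$ equal to $0$ near
$0$ and to $1$ near $1$.

\begin{lem}\label{lem:G}
Let $\gamma$ be a $T$-slow path from $q_0$ to $q_1$. There is a non-degenerate
Hamiltonian $G$, compactly supported in $(0,1)\times\{r<1\}$, such that:
\begin{itemize}
\item[a)] $G_t\leq\theta'(t)\,Tr$ everywhere, and $G_t=0$ on $Q$;
\item[b)] $x=\gamma\circ\theta$ is a chord of $G$, and $\A_G(x)=0$;
\item[c)] for the data $(G,J_0)$ on the half-strip, the only solution with limit
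$x$ is the stationary one, and it is regular of index $0$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1. Construction.}
Choose vector fields $V_t$ on $Q$ with $V_t(\gamma(t))=\dot\gamma(t)$, and put
$P_t(q,p)=\langle p,V_t(q)\rangle$. By \eqref{eq:slow}, continuity and
homogeneity, there is $\kappa>0$ such that $Tr-P_t\geq\kappa|p|$ whenever
$(t,q)$ is close to the graph of $\gamma$. Hence $P_t+\frac12|p|^2\leq Tr$ on a
neighbourhood of this graph in $[0,1]\times T^*Q$. Let $0\leq\chi\leq1$ be a
function equal to $1$ near the graph, with compact support in this neighbourhood
and in $\{r<1\}$. Set
\[
\widetilde G_t=\chi_t\cdot\bigl(P_t+\tfrac12|p|^2\bigr),\qquad
G_t=\theta'(t)\,\widetilde G_{\theta(t)},
\]
extended by zero to $\hM$. Since $r\geq0$, we have $\widetilde G_t\leq Tr$.
Properties a) and b) follow.

\step{Step 2. Non-degeneracy.}
The flow of $\theta'(t)P_{\theta(t)}$ is the cotangent lift of an isotopy of $Q$
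that moves $q_0$ along $x$. Its differential gives a symplectic trivialisation
of $x^*T\hM$ with fibre $T^*_{q_0}Q\oplus T_{q_0}Q$. We write vectors as
$\zeta=(p,q)$ and call the two summands vertical and horizontal. The tangent
spaces of $L_0$ and $L_1$ are vertical and those of $Q$ are horizontal. The
linearised Hamiltonian equation along $x$ becomes
\[
\dot p=0,\qquad \dot q=B(t)p,
\]
where $B(t)$ is $\theta'(t)$ times a positive definite symmetric matrix. As
$\int_0^1B\,dt$ is invertible, there is no non-zero solution with
$q(0)=q(1)=0$. So $x$ is non-degenerate.

The flow of $G$ preserves $Q$, because $G$ vanishes on this Lagrangian. Thus $x$
is the only chord that meets $Q$. Since $L_0\cap L_1=\emptyset$ and $x$ is
isolated, the other chords form a compact family in $\{r<1\}\setminus Q$. We make
them non-degenerate by subtracting from $G$ a generic small non-negative function
with compact support in $(0,1)\times(\{r<1\}\setminus Q)$. The sign condition is
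no obstacle to Sard's theorem, since non-negative functions span the space of
all such functions. This changes neither a), nor b), nor $G$ near $Q$.

\step{Step 3. The stationary half-strip.}
Every path in $Q$ has $\A_G=0$. By \eqref{eq:energy}, a half-strip with limit
$x$ has energy zero, so it is $u(s,t)=x(t)$.

In our trivialisation $J_0$ becomes a family $J(t)$ that exchanges the vertical
and horizontal subspaces. The linearisation of \eqref{eq:floer} at $u$ is
$\partial_s+A$, where
\[
A\zeta=J(t)\bigl(\dot p,\ \dot q-B(t)p\bigr).
\]
The boundary conditions are vertical for $t=0,1$ and horizontal for $s=0$. On
paths with vertical endpoints, $A$ is injective by Step 2, and it is symmetric
for the inner product
$\langle\zeta,\zeta'\rangle=\int_0^1\omega(\zeta,J(t)\zeta')\,dt$. Its quadratic
form
\[
I(\zeta)=\langle\zeta,A\zeta\rangle
=\int_0^1\bigl(p\cdot Bp-p\cdot\dot q+\dot p\cdot q\bigr)\,dt
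\]
vanishes on horizontal paths and is non-negative on vertical paths.

An element $\zeta$ of the kernel satisfies $\partial_s\zeta=-A\zeta$. An element
$\eta$ of the cokernel satisfies $\partial_s\eta=A\eta$ with the adjoint boundary
conditions, which are vertical on all three sides. Both decay exponentially as
$s\to\infty$. Both are also smooth up to the corners. Indeed, $B=0$ and $J(t)$
is constant there, so $\zeta$ is holomorphic and $\eta$ is antiholomorphic, and
they extend to a punctured disk by Schwarz reflection. Decay in the strip-like
end means $\zeta=o(1)$ and $\eta=o(1/|z|)$ in a coordinate $z$ centred at the
corner, so the singularity is removable. Integrating the $s$-derivatives of
$I(\zeta)$ and $I(\eta)$, we get
\[
2\int_0^\infty\|A\zeta\|^2ds=I(\zeta(0,\cdot))=0,\qquad
2\int_0^\infty\|A\eta\|^2ds=-I(\eta(0,\cdot))\leq0 .
\]
Hence $\zeta=\eta=0$, and the linearised operator is invertible.
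\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}

Let $\gamma_1,\dots,\gamma_m$ be the given paths. Transverse chords are
isolated, so only finitely many have length below any given bound. After
increasing $T$ slightly, which keeps the paths $T$-slow and adds no chord, we may
assume that no Reeb chord has length $T$.

\step{Step 1. The Hamiltonians.}
Let $G^i$ and $x_i$ be the Hamiltonian and the chord that Lemma \ref{lem:G}
associates with $\gamma_i$. Each $G^i$ has finitely many chords, so we can choose
$0<\epsilon<T$ such that
\begin{equation}\label{eq:gap}
\text{no chord of any $G^i$ has action in $[-\epsilon,0)$.}
\end{equation}
Choose a smooth convex function $h:[0,\infty)\to\R$ with $h=\epsilon$ near $0$,
with $h(r)=Tr$ for $r\geq1$, and with $h''>0$ wherever $0<h'<T$. Put
$H_t=\theta'(t)h(r)$. This is smooth on $\hM$. By convexity $h(r)\geq Tr$, so
$H\geq G^i$ for all $i$.

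Since $L_0\cap L_1=\emptyset$, the Hamiltonian $H$ has no constant chord. A Reeb
chord of length $\ell<T$ gives exactly one chord of $H$, on the level where
$h'(r)=\ell$. All chords of $H$ arise in this way, and they are non-degenerate.
We must therefore show that the set $\mathcal T$ of chords of $H$ has at least
$m$ elements.

Fix a non-increasing function $\rho:\R\to[0,1]$ that equals $1$ on
$(-\infty,-1]$ and whose zero set is $[0,\infty)$. Set
\[
F^i_s=G^i+\rho(s)(H-G^i).
\]
We will use these Hamiltonians on the strip, and their translates $F^i_{s-R}$,
$R\geq0$, on the half-strip. At ends with Hamiltonian $G^i$ we use $J_0$. At
ends with Hamiltonian $H$ we use one fixed generic $t$-dependent almost complex
structure.

\step{Step 2. An energy bound.}
A chord of $H$ has action $rh'(r)-h(r)\geq-h(0)=-\epsilon$. A path in $Q$ has
action $\geq-\epsilon$ for each $F^i_s$, because
$0\leq F^i_{s,t}\leq\epsilon\,\theta'(t)$ on $Q$. Since $\A_{G^i}(x_i)=0$,
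inequality \eqref{eq:energy} shows that for the data just described every
solution with limit $x_i$ at $+\infty$ has energy at most $\epsilon$. On the
other hand, a non-stationary strip for $G^i$ with limit $x_i$ at $+\infty$ has
energy greater than $\epsilon$, by \eqref{eq:energy} and \eqref{eq:gap}.
Consequently \emph{no strip for $G^i$ can break off from a sequence of these
solutions}. This is why we need no information about the other chords of $G^i$.

\step{Step 3. Two counts.}
For $y\in\mathcal T$ and $1\leq i,j\leq m$ define
$\mu_i(y),\nu_j(y)\in\Z_2$ as follows:
\begin{itemize}
\item $\mu_i(y)$ counts the strips of index $0$ for $F^i$ with limit $y$ at
$-\infty$ and limit $x_i$ at $+\infty$;
\item $\nu_j(y)$ counts the half-strips of index $0$ for $H$ with limit $y$ and
class $[\gamma_j]$.
\end{itemize}
None of these solutions is stationary, since $y$ does not lie in $Q$. By (F2) we
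may choose $J$ in each problem so that all solutions are regular. Their energy is
bounded by \eqref{eq:energy}. Strips for $G^i$ do not break off by Step 2, and
strips for $H$ do not break off because they have index $\geq1$. So both counts
are finite by (F1).

\step{Step 4. The cobordism.}
Fix $i$ and $j$. Let $\mathcal P$ be the space of pairs $(R,u)$, where $R\geq0$
and $u$ is a half-strip of index $0$ for $F^i_{s-R}$, with limit $x_i$ and class
$[\gamma_j]$. We take $J=J_0$ for $R=0$, and for large $R$ we glue the almost
complex structures of Step 3.

For $R=0$ the data are $(G^i,J_0)$. By Lemma \ref{lem:G}\,c), the fibre of
$\mathcal P$ over $R=0$ is one regular point if $i=j$, and is empty otherwise.
For $R>0$ no solution is stationary: along $x_i$ the Hamiltonian vector field of
$F^i_{s-R}$ is $(1-\rho(s-R))\dot x_i$, while $\rho(-R)>0$ and $x_i$ is not
constant. So for a generic family of almost complex structures $\mathcal P$ is a
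$1$-manifold, whose boundary is its fibre over $R=0$.

By (F1) and Step 2, the part of $\mathcal P$ over any bounded interval
$[0,R_0]$ is compact. As $R\to\infty$, a neck with Hamiltonian $H$ is stretched.
By Step 2 and additivity of the index, each limit consists of one half-strip
counted by $\nu_j(y)$ and one strip counted by $\mu_i(y)$, for some
$y\in\mathcal T$. By (F3), each such pair corresponds to exactly one end of
$\mathcal P$. A compact $1$-manifold has an even number of boundary points, so
\[
\sum_{y\in\mathcal T}\nu_j(y)\,\mu_i(y)=\delta_{ij}\qquad\text{in }\Z_2 .
\]
The vectors $\mu_1,\dots,\mu_m\in\Z_2^{\mathcal T}$ are therefore linearly
independent, and $\#\mathcal T\geq m$. \qed

\section{From Reeb chords to topological entropy}\label{sec:entropy}

In this section we prove Theorem \ref{thm:criterion}.

\step{Step 1. Exponentially many slow paths.}
Let $r_M$ be the function $r$ associated with the contact form $\alpha_M$. By
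assumption $r_M=1$ on $K(a)\cup K(b)$, and this set contains the whole fibre
$S^*_{q_0}Q$. Choose a closed coordinate ball $\mathcal B\subset Q$ centred at
$q_0$ such that $r_M\geq\frac12$ on $S^*Q|_{\mathcal B}$. All points of
$\mathcal B$ are free. For $z\in\mathcal B$ let $e_z$ be the path
$t\mapsto\theta(t)z$ from $q_0$ to $z$.

Let $\gamma$ be one of the paths $a$, $b$, $e_z$. Then $r_M\geq\frac12$ on
$K(\gamma)$, and $\langle p,\dot\gamma\rangle<0$ for all other unit covectors
along $\gamma$. The speeds of these paths are uniformly bounded, so there is a
constant $C>0$, independent of $z$, such that
$\langle p,\dot\gamma\rangle<Cr_M$ for all $p\neq0$. For a contact form $\alpha$
we have $r_M\leq(\max f_\alpha)\,r$. Hence all these paths are $\tau$-slow, where
$\tau=C\max f_\alpha$.

Concatenate $k-1$ loops, each equal to $a$ or $b$, follow them by $e_z$, and run
through the result at $k$ times the speed. This gives $2^{k-1}$ smooth,
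$k\tau$-slow, pairwise non-homotopic paths from $q_0$ to $z$.

\step{Step 2. Volume growth.}
Put $\Lambda=\Lambda_{q_0}$, and let $N_T(z)$ be the number of Reeb chords of
length $\leq T$ from $\Lambda$ to $\Lambda_z$. The spheres $\Lambda_z$ are the
fibres of a bundle $\pi:U\to\mathcal B$, where $U\subset\Sigma$ is a compact
submanifold of codimension $0$. Consider the map between $n$-manifolds
\[
\Phi(y,t)=\pi(\phi^t_\alpha(y)),
\]
defined for those $(y,t)\in\Lambda\times(0,\infty)$ for which
$\phi_\alpha^t(y)$ lies in the interior of $U$. For $z$ in the interior of
$\mathcal B$, the points of $\Phi^{-1}(z)$ are the Reeb chords from $\Lambda$ to
$\Lambda_z$. Both $\phi_\alpha^t(\Lambda)$ and $\Lambda_z$ are tangent to
$\xi_M$, while $X_\alpha$ is transverse to it. So $z$ is a regular value exactly
when all these chords are transverse. By Sard's theorem, Step 1 and Proposition
\ref{prop:count},
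\[
N_{k\tau}(z)\geq2^{k-1}\qquad\text{for almost every }z\in\mathcal B .
\]
Since $d\pi$ and $X_\alpha$ are bounded, the Jacobian of $\Phi$ at $(y,t)$ is at
most a constant $C'$ times the Jacobian of $\phi^t_\alpha|_\Lambda$ at $y$. The
area formula gives
\[
2^{k-1}\Vol(\mathcal B)\ \leq\ \int_{\mathcal B}N_{k\tau}(z)\,dz
\ \leq\ C'\int_0^{k\tau}\Vol\bigl(\phi^t_\alpha(\Lambda)\bigr)\,dt
\qquad\text{for all }k\geq1 .
\]
Thus the right-hand side of \eqref{eq:yomdin} is at least $(\log2)/\tau$. This
proves Theorem \ref{thm:criterion} with $c=(\log 2)/C$. \qed

\section{Handle attachments}\label{sec:handles}

Throughout this section $n\geq3$.

\subsection{Weinstein handles}

We use the following classical theorem. It combines Weinstein's handle \cite{We}
with Eliashberg's $h$-principle for attaching spheres \cite{El}; see
\cite[Chapters 7 and 13]{CE}. The isotropic sphere can be found in $U$ because
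the $h$-principle gives a $C^0$-approximation; see also
\cite[Sections 2.1 and 2.5]{CE2}.

\begin{thm}[Eliashberg, Weinstein]\label{thm:EW}
Let $M$ be a Liouville domain of dimension $2n$. Let $Y$ be obtained from $M$ by
attaching a smooth handle of index $\leq n$ along a sphere
$S\subset\partial M$. Let $J$ be an almost complex structure on $Y$ whose
restriction to $M$ is homotopic to a compatible one, and let $U$ be a
neighbourhood of $S$ in $\partial M$. Then attaching a Weinstein handle along a
suitable isotropic sphere in $U$ gives a Liouville domain $M'\supset M$, with
Liouville form extending that of $M$, such that:
\begin{itemize}
\item $\partial M\setminus U\subset\partial M'$;
\item there is a diffeomorphism $M'\to Y$ under which $J$ is homotopic to a
compatible almost complex structure.
\end{itemize}
\end{thm}

\subsection{Making the boundary a sphere}

The next lemma is an elementary instance of the surgery arguments in \cite{BCS}
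and \cite[Lemma 6.1]{BGMZ}. The choice of framing in its proof is the usual one
from \cite{KM}.

\begin{lem}\label{lem:sphere}
Let $X$ be obtained from the ball $D^{2n}$ by attaching handles of indices
between $1$ and $n$, and fix a trivialisation of $TX$. Then one can attach
further handles of index $\leq n$ so that the trivialisation extends and the
boundary becomes diffeomorphic to the standard $S^{2n-1}$.
\end{lem}

\begin{proof}
We use induction on the number of handles, the case of the ball being trivial.
Write $X=X'\cup\hd$, where the last handle $\hd$ has index $k$. By induction
there is $Y'=X'\cup\hd_1\cup\dots\cup\hd_l$ such that the trivialisation of
$TX'$ extends to $Y'$ and $\partial Y'\cong S^{2n-1}$. All attaching spheres have
dimension $\leq n-1$ and lie in manifolds of dimension $2n-1$. By general
position we may attach $\hd_1,\dots,\hd_l$, one after the other, away from the
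attaching region of $\hd$. Then
\[
X\cup\hd_1\cup\dots\cup\hd_l=Y'\cup\hd,
\]
and the trivialisation extends to this manifold. It remains to undo the effect
of $\hd$ on the boundary by one more handle $\hd'$.

\step{Case 1: $k=n$.}
Here $\hd=D^n\times D^n$ is attached along $\partial D^n\times D^n$. Let $\hd'$
be a second copy of $D^n\times D^n$, glued to $\hd$ by the identity of
$D^n\times\partial D^n$. This is an $n$-handle, and it reverses the surgery, so
the new boundary is diffeomorphic to $\partial Y'$. The union
$\hd\cup\hd'=D^n\times S^n$ is parallelisable and $\hd$ is contractible. Hence
the trivialisation extends over $\hd'$.

\step{Case 2: $k<n$.}
Take a disk $D^k\times\{\mathrm{pt}\}$ in the boundary of
$\hd=D^k\times D^{2n-k}$. Its boundary is null-homotopic in
$\partial Y'\cong S^{2n-1}$. Since $2k<2n-1$, general position allows us to cap
it off by a disk outside the attaching region of $\hd$, and to make the resulting
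$k$-sphere $S\subset\partial(Y'\cup\hd)$ embedded. This sphere meets the belt
sphere of $\hd$ transversely in one point. Its normal bundle is stably trivial of
rank $2n-1-k>k$, hence trivial. Attach a $(k+1)$-handle $\hd'$ along $S$.

The obstruction to extending the trivialisation over $\hd'$ lies in
$\pi_k(SO(2n))$. Changing the framing of $S$ changes it by an arbitrary element
in the image of
\[
\pi_k(SO(2n-1-k))\to\pi_k(SO(2n)).
\]
This map is onto because $k<2n-1-k$, so for a suitable framing the trivialisation
extends. Finally $\hd'$ cancels $\hd$, and so $Y'\cup\hd\cup\hd'\cong Y'$.
\end{proof}

\section{Construction of the contact structures}\label{sec:construction}

\subsection{Preliminaries}

Let $n\geq3$, and let $Q$ be the product of a closed orientable surface of genus
two with the torus $T^{n-2}$. The tangent bundle of the surface becomes trivial
after adding a trivial line bundle, so $Q$ is parallelisable. The group
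$\pi_1(Q,q_0)$ surjects onto the free group of rank two. Choose loops $a,b$ at
$q_0$ that map to its generators; they freely generate a subsemigroup of
$\pi_1(Q,q_0)$. Since $n\geq3$, we can arrange that $a$ and $b$ are constant
outside $(\frac14,\frac34)$, and that they embed this interval onto two disjoint
arcs in $Q\setminus\{q_0\}$. Then
\[
K:=K(a)\cup K(b)=S^*_{q_0}Q\ \cup\ K_a\ \cup\ K_b ,
\]
where $K_a$ and $K_b$ are the bundles of closed hemispheres over the two arcs.
Each of them is diffeomorphic to $(0,1)\times D^{n-1}$.

\begin{lem}\label{lem:avoid}
Let $\Sigma$ be a $(2n-1)$-manifold that contains a neighbourhood of $K$ in
$S^*Q$. Every embedded sphere $S\subset\Sigma$ of dimension $\leq n-1$ is
isotopic to one disjoint from $K$.
\end{lem}

\begin{proof}
By general position we may assume that $S$ misses the $(n-1)$-manifolds
$S^*_{q_0}Q$, $\partial K_a$ and $\partial K_b$, and is transverse to $K_a$ and
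$K_b$. Then $S\cap K$ is a finite set of interior points of $K_a\cup K_b$. Join
these points to $\partial K_a\cup\partial K_b$ by disjoint arcs in
$K_a\cup K_b$. Pushing $S$ along each arc and slightly past its end removes the
corresponding intersection point and creates no new one.
\end{proof}

\subsection{Proof of statement A) of Theorem \ref{thm:main}}

A Morse function on $Q$ with a single minimum exhibits $X=D^*Q$ as a ball with
handles of indices between $1$ and $n$. The bundle $TX$ is the pull-back of
$TQ\otimes\C$, so it has a complex trivialisation. By Lemma \ref{lem:sphere}
there is a manifold
\[
Y=X\cup\hd_1\cup\dots\cup\hd_l,\qquad \partial Y\cong S^{2n-1},
\]
with handles of index $\leq n$, to which this trivialisation extends. The
extended trivialisation defines an almost complex structure $J$ on $Y$ that
extends a compatible one on $X$.

We now replace $\hd_1,\dots,\hd_l$ by Weinstein handles, one at a time. At each
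stage we first move the attaching sphere off $K$ by Lemma \ref{lem:avoid}. This
affects neither the diffeomorphism type of the result nor the homotopy class of
$J$. We then apply Theorem \ref{thm:EW}, with a neighbourhood $U$ whose closure
misses $K$. A neighbourhood of $K$ in $S^*Q$ thus remains in the boundary at
every stage.

We obtain a Liouville domain $M\cong Y$ that contains $D^*Q$ and satisfies
$K\subset\partial M$. Its boundary is the standard smooth sphere, and $\xi_M$ has
positive entropy by Theorem \ref{thm:criterion}. \qed

\subsection{Proof of statement B) of Theorem \ref{thm:main}}

Let $V=\partial M_V$ for a Liouville domain $M_V$ of dimension $2n$, and let $M$
be the domain just constructed. Join $M$ to $M_V$ by a Weinstein $1$-handle whose
foot on $\partial M$ avoids $K$. The resulting Liouville domain contains $D^*Q$.
Its boundary contains $K$ and is diffeomorphic to $S^{2n-1}\#V\cong V$. By Theorem
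\ref{thm:criterion}, the induced contact structure has positive entropy. Taking
$M_V=D^*S^3$ gives the statement for $S^3\times S^2$. \qed

\end{document}
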